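\documentclass[10pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that large spheres have no nice $7$-colouring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The Hadwiger--Nelson problem asks how many colours the plane needs if points at distance $1$ must be coloured differently. We consider its version for spheres in which the colouring comes from a nice tiling: the tiles have diameter less than $1$, and tiles of equal colour are more than $1$ apart. \'Agoston proved that at least $8$ colours are then needed whenever the radius is at least $46.5/\pi\approx14.8$. We give a short proof of this theorem. It works for every radius $r\ge6.5$ and assumes nothing about the shape of the tiles. The main step is a local lemma, which implies that a triangulation of the sphere with minimum degree at least $4$ and a $7$-colourable square has at most $42$ vertices.
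\end{abstract}

\section{Introduction}

\subsection{Colourings of the plane}

The chromatic number of the plane is the least number of colours in a colouring of $\mathbb R^2$ with no monochromatic pair at distance $1$. The bounds $4$ and $7$ go back to Nelson and Isbell in 1950 (see \cite{soifer}); Isbell's colouring is a periodic colouring of the tiling by regular hexagons. De Grey \cite{degrey} raised the lower bound to $5$ in 2018, and a recent preprint of OpenAI \cite{openai} raises it to $6$.

\subsection{Tilings}

Colourings made of monochromatic regions have been studied separately. Townsend \cite{townsend} showed that in the plane they need $6$ colours. Thomassen \cite{thomassen} introduced a more restrictive class, which he called nice, and proved that nice colourings need $7$ colours on a family of surfaces that includes the plane and all large spheres. We use the following version of his notion.

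\begin{definition}\label{def:nice}
A \emph{nice tiling} of a metric space is a cover of it by non-empty sets, called \emph{tiles}, each of which is given a colour, such that

1) every tile has diameter less than $1$;

2) any two different tiles of the same colour have distance more than $1$.
\end{definition}

Thomassen's tiles are simply connected regions, and \'Agoston's \cite{agoston} are disjoint regions bounded by finitely many Jordan curves. Definition~\ref{def:nice} covers both. Our tiles may overlap and need not be connected.

\subsection{Colourings of spheres}

A sphere of radius $r>1/2$ needs at least $4$ colours if points at Euclidean distance $1$ must be coloured differently. This is due to Simmons \cite{simmons} for $r\ge1/\sqrt3$ and to Cherkashin and Voronov \cite{cv} in general. Sirgedas \cite{sirgedas} gave a construction, checked in part numerically, of $7$-colourings for radii above about $12.44$. His tilings are not nice, and they cannot be: \'Agoston \cite{agoston} proved that a nice tiling of a sphere of radius $r\ge46.5/\pi$ has at least $8$ colours.

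\'Agoston turns the tiling into a plane triangulation in which vertices at graph distance at most $2$ have different colours. He then groups the vertices of degree less than $6$ into clusters. Some cluster patterns are excluded by comparing the curvature of a separating cycle with the rigidity of Isbell's colouring. The others are excluded by sweeping the sphere with short cycles.

We give a shorter proof, with no clusters, curvature of cycles or sweeping, and with no analysis of tile boundaries. From \cite{agoston} we take the idea of passing to a distance-$2$ colouring of a triangulation and counting its vertices of small degree. The two marks in Section~\ref{sec:graph} are a local form of the two mirror-image Isbell colourings used there. The maps in Section~\ref{sec:converting} are the classical ones between a space and the nerve of an open cover. The new steps are the choice of a minimal $2$-cycle (Lemma~\ref{lem:surface}) and a propagation rule for vertices of degree $6$ (Lemma~\ref{lem:spread}).

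\section{The new proof}

\begin{theorem}\label{thm:main}
A sphere $S$ of radius $r\ge6.5$ has no nice tiling with at most $7$ colours.
\end{theorem}

Distances in Definition~\ref{def:nice} may be taken either Euclidean or spherical; the proof is the same. Since $6.5<46.5/\pi$, Theorem~\ref{thm:main} contains \'Agoston's theorem.

Here is the plan. Given such a tiling, we take a smallest set of triangles in its intersection graph that wraps around $S$ modulo $2$. This set turns out to be a triangulated surface with all degrees equal to $4$, $5$ or $6$, and it has more than $42$ vertices because $S$ is large. A local argument then forces all degrees to be $6$. So the surface is a torus or a Klein bottle, and this last possibility is excluded using that $S$ is simply connected.

Apart from Euler's formula and the classification of closed surfaces, we use only basic facts on homology and covering spaces, as in \cite{hatcher}. All triangulations are simplicial complexes.

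\subsection{Converting the tiling to a triangulation}\label{sec:converting}

Suppose that $S$ has a nice tiling with at most $7$ colours. By compactness, each colour has only finitely many tiles. So the tiling stays nice if we replace every tile by its open $\varepsilon$-neighbourhood in $S$, for a small enough $\varepsilon>0$. From now on the tiles are open.

Let $G$ be the graph whose vertices are the tiles, two of them being adjacent if they intersect. It is connected, because $S$ is.

\begin{definition}
A colouring of a graph is \emph{nice} if any two different vertices at graph distance at most $2$ have different colours.
\end{definition}

Two tiles at graph distance at most $2$ meet a common tile, so their distance is less than $1$. Hence the colouring of $G$ is nice. In particular, a vertex and its neighbours all have different colours, and $G$ has maximum degree at most $6$.

Let $K$ be the simplicial complex whose simplices are the cliques of $G$. Centre $S$ at the origin and choose a point $p_T$ in each tile $T$. Let $C_T$ be the cap of points of $S$ at Euclidean distance less than $2$ from $p_T$. This cap is smaller than a hemisphere and contains $p_{T'}$ for every neighbour $T'$ of $T$. We can therefore define $f\colon K\to S$ by extending $T\mapsto p_T$ affinely over each simplex and projecting radially onto $S$. Every simplex with vertex $T$ is mapped into $C_T$.

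In the other direction, let $g(x)\in K$ be the point whose barycentric coordinate at $T$ is proportional to the distance from $x$ to $S\setminus T$. The tiles containing $x$ form a non-empty clique, so this defines a continuous map $g\colon S\to K$. For each of these tiles $|p_T-x|<1$, so $f(g(x))$ lies in the open hemisphere centred at $x$. Moving along shortest arcs, we see that
\begin{equation}\label{eq:homotopy}
f\circ g\text{ is homotopic to the identity of }S.
\end{equation}

A \emph{$2$-cycle} is a set $Z$ of triangles of $G$ such that every edge lies in an even number of them. We also regard $Z$ as a subcomplex of $K$, and we add $2$-cycles modulo $2$. Call $Z$ \emph{essential} if $f_*[Z]\ne0$ in $H_2(S;\mathbb Z/2)$.

\begin{lemma}\label{lem:essential}
There is an essential $2$-cycle, and every essential $2$-cycle has more than $42$ vertices.
\end{lemma}

\begin{proof}
By \eqref{eq:homotopy}, any $2$-cycle representing $g_*[S]$ is essential. A cap of Euclidean radius $\rho$ has area $\pi\rho^2$. So if $Z$ has at most $42$ vertices, then $f(Z)$ lies in a union of caps $C_T$ of total area at most $42\cdot4\pi<4\pi r^2$. Thus $f(Z)$ misses a point of $S$, and $f_*[Z]=0$.
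\end{proof}

Call an essential $2$-cycle \emph{minimal} if it has as few triangles as possible, and fix a minimal one, $Z$. By Lemma~\ref{lem:essential}, adding a $2$-cycle with at most $42$ vertices to $Z$ leaves it essential. Therefore
\begin{equation}\label{eq:half}
\begin{gathered}
Z\text{ contains at most half of the triangles}\\
\text{of any $2$-cycle with at most $42$ vertices.}
\end{gathered}
\end{equation}
This applies, for example, to the four triangles of a $4$-clique.

\begin{lemma}\label{lem:surface}
Every minimal essential $2$-cycle $Z$ is a triangulation of a closed connected surface, with minimum degree at least $4$.
\end{lemma}

\begin{proof}
The \emph{link} of a vertex $v$ of $Z$ is the graph formed by the edges $ab$ with $vab\in Z$. It has at most $6$ vertices, all of positive even degree. It has no triangle, since otherwise $Z$ would contain three triangles of a $4$-clique, against \eqref{eq:half}.

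Suppose that an edge $uv$ lies in more than two triangles of $Z$, and hence in four triangles $uva_1,\dots,uva_4$. In the link of $v$ the vertices $a_i$ are neighbours of $u$, so they are pairwise non-adjacent. Each of them needs a second neighbour, and the link has room for only one more vertex $u'$. Thus $vu'a_i\in Z$ for all $i$.

Repeat this argument with the edge $vu'$ and the link of $u'$, and so on. We get a walk $u,v,u',\dots$ that never turns straight back, so it contains a circuit. Every edge of this circuit forms a triangle of $Z$ with each $a_i$. The circuit has at most $6$ vertices, as they are all neighbours of $a_1$. The triangles joining it to $a_1$ and $a_2$ form a $2$-cycle with at most $8$ vertices that is contained in $Z$, against \eqref{eq:half}.

So every link is $2$-regular, has no triangle and has at most $6$ vertices. It is therefore a single circuit of length $4$, $5$ or $6$, and $Z$ is a closed surface. Some component of $Z$ is essential, so $Z$ is connected by minimality.
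\end{proof}

A walk in a triangulation is \emph{straight} if each of its inner vertices has degree $6$, and the walk enters and leaves that vertex through opposite vertices of its link.

\begin{lemma}\label{lem:straight}
If all vertices of $Z$ have degree $6$, then $Z$ contains a straight walk of the form $w,u,v,w$.
\end{lemma}

\begin{proof}
Since $G$ is connected and has maximum degree at most $6$, $Z$ contains all vertices and edges of $G$. Suppose that it also contains all triangles of $G$. Then $G$ has no $4$-clique by \eqref{eq:half}, so $K=Z$. This surface has Euler characteristic $0$, so its universal cover is the plane. As $S$ is simply connected, $g$ lifts to the plane and is null-homotopic, which contradicts \eqref{eq:homotopy}.

Hence some triangle $uvw$ of $G$ is not in $Z$, and $v,w$ are not consecutive on the link of $u$. Suppose that they have a common neighbour $t$ on this link. Of the four triangles of the clique $\{u,v,w,t\}$, $Z$ contains $uvt$ and $uwt$, and by \eqref{eq:half} no others. Adding these four triangles to $Z$ gives another minimal essential $2$-cycle, in which $vw$ lies in four triangles. This contradicts Lemma~\ref{lem:surface}. So $v$ and $w$ are opposite on the link of $u$. In the same way, $u$ and $w$ are opposite on the link of $v$.
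\end{proof}

By Lemmas~\ref{lem:essential} and~\ref{lem:surface}, $Z$ satisfies the hypotheses of Theorem~\ref{thm:graph} below. Part (a) of that theorem and Lemma~\ref{lem:straight} give a straight walk with three edges whose two ends coincide, and this contradicts part (b). Thus Theorem~\ref{thm:main} follows from Theorem~\ref{thm:graph}.

\subsection{The graph problem}\label{sec:graph}

\begin{theorem}\label{thm:graph}
Let $M$ be a triangulation of a closed connected surface, with more than $42$ vertices and minimum degree at least $4$. Suppose that $M$ has a nice $7$-colouring $c$. Then

(a) every vertex has degree $6$;

(b) the ends of every straight walk with three edges have different colours.
\end{theorem}

If $M$ is not orientable, the hypotheses lift to its orientable double cover and the conclusions descend from it. So we may assume that $M$ is oriented. All degrees are $4$, $5$ or $6$. As in \cite{agoston}, call a vertex \emph{regular} if it has degree $6$ and \emph{irregular} otherwise.

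\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.3,line join=round]
\coordinate (u) at (0,0);
\coordinate (v) at (1,0);
\coordinate (a) at (0.5,0.866);
\coordinate (b) at (0.5,-0.866);
\coordinate (x) at (-0.5,0.866);
\coordinate (y) at (1.5,0.866);
\coordinate (xp) at (-0.5,-0.866);
\coordinate (yp) at (1.5,-0.866);
\draw (x)--(a)--(y)--(v)--(yp)--(b)--(xp)--(u)--cycle;
\draw (u)--(a)--(v)--(b)--cycle;
\draw[line width=1.6pt] (u)--(v);
\foreach \p in {u,v,a,b,x,y,xp,yp} {\fill (\p) circle (1.4pt);}
\node[left] at (u) {$u$};
\node[right] at (v) {$v$};
\node[above] at (a) {$a$};
\node[below] at (b) {$b$};
\node[above] at (x) {$x$};
\node[above] at (y) {$y$};
\node[below] at (xp) {$x'$};
\node[below] at (yp) {$y'$};
\begin{scope}[xshift=4.3cm]
\foreach \i in {0,...,5} {
  \draw (0,0)--({60*\i}:1)--({60*\i+60}:1);
  \fill ({60*\i}:1) circle (1.4pt);
  \node at ({60*\i}:1.25) {$v_{\i}$};
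}
\fill (0,0) circle (1.4pt);
\node at (90:0.3) {$v$};
\end{scope}
\end{tikzpicture}
\caption{The vertices around an edge $uv$ (left) and the notation of Lemma~\ref{lem:spread} (right).}
\label{fig:edge}
\end{figure}

For an edge $uv$, name the nearby vertices as in Figure~\ref{fig:edge}. That is, $x',b,v,a,x$ are consecutive neighbours of $u$, and $y,a,u,b,y'$ are consecutive neighbours of $v$, both in counterclockwise order. Note that $x=x'$ exactly when $\deg u=4$, and $y=y'$ exactly when $\deg v=4$.

\begin{definition}
The edge $uv$ has the \emph{mark} $L$ if $c(y)=c(x')$, and the \emph{mark} $R$ if $c(x)=c(y')$. We write $L(uv)$ and $R(uv)$ for the indicators of these two conditions.
\end{definition}

Exchanging $u$ and $v$ turns the figure through a half-turn, so the marks do not depend on the direction of the edge. Reversing the orientation of $M$ exchanges $L$ and $R$.

\begin{lemma}\label{lem:rules}
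(i) An edge has no mark if and only if one of its ends has degree $4$.

(ii) For every counterclockwise face $uva$,
\[
L(uv)+R(ua)=1\ \text{ if }\deg u=6,\qquad L(uv)=R(ua)\ \text{ if }\deg u=5.
\]

(iii) If all three vertices of a face are regular, then each of its edges has exactly one mark, and it is the same mark for all three.
\end{lemma}

\begin{proof}
Any four consecutive neighbours of a vertex are distinct, so together with that vertex they have five different colours. Applied at $u$ and at $v$, this shows that $x,x',y,y'$ use only the three colours missing from $u,v,a,b$. Applied at $a$ and at $b$, it gives
\begin{equation}\label{eq:ears}
c(x)\ne c(y),\qquad c(x')\ne c(y').
\end{equation}

(i) If $x=x'$ or $y=y'$, then \eqref{eq:ears} excludes both marks. Otherwise $c(x)\ne c(x')$ and $c(y)\ne c(y')$. Two of the four vertices share a colour, and the only pairs left are those defining the marks.

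(ii) Number the neighbours of $u$ counterclockwise, with indices modulo $\deg u$, so that $u_0=v$ and $u_1=a$. By definition,
\[
L(uv)=1\iff c(y)=c(u_{-2}),\qquad R(ua)=1\iff c(y)=c(u_3).
\]
If $\deg u=5$, then $u_{-2}=u_3$ and the two conditions coincide. Let $\deg u=6$. We have seen that $c(y)$ differs from the colours of $u$, $u_{-1}=b$, $u_0$, $u_1$ and $u_2=x$. The two remaining colours are $c(u_{-2})$ and $c(u_3)$, so exactly one condition holds.

(iii) Adding (ii) over the three corners shows that the three edges have three marks in total. By (i), each has exactly one. Then (ii) gives $L(uv)=1-R(ua)=L(ua)$, and likewise at the other corners.
\end{proof}

\begin{lemma}\label{lem:spread}
If a regular vertex has three consecutive regular neighbours, then all of its neighbours are regular.
\end{lemma}

\begin{proof}
Let $v$ be the vertex, and let $v_0,\dots,v_5$ be its neighbours in counterclockwise order, with $v_1,v_2,v_3$ regular. Write $L_i=L(vv_i)$ and $R_i=R(vv_i)$, with indices modulo $6$. Lemma~\ref{lem:rules}(ii) at $v$ gives $L_i+R_{i+1}=1$ for all $i$. At $v_i$ it gives
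\begin{align*}
L(v_iv_{i+1})&=1-R_i, & R(v_{i-1}v_i)&=1-L_i &&\text{if }\deg v_i=6,\\
L(v_iv_{i+1})&=R_i, & R(v_{i-1}v_i)&=L_i &&\text{if }\deg v_i=5.
\end{align*}
By Lemma~\ref{lem:rules}(iii), after reversing the orientation and the numbering if necessary, we may assume that
\[
L_1=L_2=L_3=1,\qquad R_1=R_2=R_3=0.
\]
We show that $v_0$ is regular, using Lemma~\ref{lem:rules}(i) throughout.

Since $L(v_3v_4)=1-R_3=1$, we have $\deg v_4\ne4$, so $vv_4$ has a mark. As $R_4=1-L_3=0$, this means that $L_4=1$, and hence $R_5=0$.

Since $L_0=1-R_1=1$, we have $\deg v_0\ne4$. Suppose that $\deg v_0=5$. Then $R(v_5v_0)=L_0=1$, so $\deg v_5\ne4$ and $vv_5$ has a mark. As $R_5=0$, we get $L_5=1$, and hence $R_0=0$. But now
\[
L(v_0v_1)=R_0=0,\qquad R(v_0v_1)=1-L_1=0,
\]
although the ends of $v_0v_1$ have degrees $5$ and $6$. This is a contradiction.

So $v_0$ is regular, and by Lemma~\ref{lem:rules}(iii) the edge $vv_0$ also has the mark $L$ only. The same argument applied to $v_0,v_1,v_2$ shows that $v_5$ is regular, and one more application shows that $v_4$ is regular.
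\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
(a) Let $V$ and $E$ be the sets of vertices and edges of $M$. By Euler's formula,
\[
\sum_{v\in V}(6-\deg v)=6|V|-2|E|=6\chi(M)\le12.
\]
So there are at most $12$ irregular vertices, and $|E|\ge3|V|-6>120$. The faces around an irregular vertex contain at most $10$ edges in total. Hence there is an edge whose two faces have only regular vertices.

An end of this edge is a regular vertex with three consecutive regular neighbours. By Lemma~\ref{lem:spread}, this property passes from a vertex $v$ to each neighbour $v_i$, whose three consecutive regular neighbours are $v_{i+1},v,v_{i-1}$. Since $M$ is connected, all vertices are regular.

(b) Let $s,u,v,t$ be a straight walk, and use the notation of Figure~\ref{fig:edge} for $uv$. Each of the triples $x,s,x'$ and $y,t,y'$ carries exactly the three colours missing from $u,v,a,b$. If $c(s)=c(t)$, then $\{c(x),c(x')\}=\{c(y),c(y')\}$. By \eqref{eq:ears}, the edge $uv$ then has both marks, which contradicts Lemma~\ref{lem:rules}(iii).
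\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\section{Concluding remarks}

\begin{remark}
The degree condition in Theorem~\ref{thm:graph} cannot be dropped. Join two of the integers $1,\dots,n$ if they differ by at most $3$, and colour them by their residues modulo $7$. For every $n\ge4$ this is a nicely coloured triangulation of the sphere, the boundary of the Boerdijk--Coxeter helix of tetrahedra. Its vertices $1$ and $n$ have degree $3$.

All large examples on the sphere arise in a similar way. Deleting a vertex of degree $3$ from a triangulation other than $K_4$ leaves a triangulation and keeps the colouring nice. Also, the sphere has no $6$-regular triangulation. So by Theorem~\ref{thm:graph}, every nicely $7$-coloured triangulation of the sphere is obtained from one with at most $42$ vertices by repeatedly inserting vertices of degree $3$.
\end{remark}

\begin{remark}
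Since Definition~\ref{def:nice} has no condition on shapes, a nice tiling of a space restricts to a nice tiling of any subset. This recovers the consequence noted in \cite{agoston} that $\mathbb R^3$ has no nice tiling with $7$ colours, and shows the same for a closed ball of radius $6.5$. We have not tried to optimise the constants $42$ and $6.5$.
\end{remark}

\begin{remark}
Voronov \cite{voronov} proved that the plane needs $7$ colours if all distances in $[1-\varepsilon,1+\varepsilon]$ are forbidden, and asked whether on spheres the lower bound for nice colourings also holds in this setting. Our proof does not answer this question. It needs two tiles that meet a common tile to have different colours, and a forbidden interval does not guarantee this.
\end{remark}

\end{document}
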